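\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\S{\mathbb{S}^N}
\def\Hyp{\mathbb{H}^{N+1}}
\def\H{\mathbb{H}(M)}
\def\Pl{\mathscr{P}^{\log}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title{The conformal logarithmic Laplacian on conformal infinities:\\
the Yamabe problem and sharp Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
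The conformal logarithmic Laplacian is the derivative at order zero of the conformal fractional Laplacian. We extend it from the round sphere to the conformal infinity of an asymptotically hyperbolic manifold $X^{N+1}$. When $X$ has no spectrum below $N^2/4$, we show that the derivative exists if and only if $-\Delta-N^2/4$ is subcritical, and that it is then a singular integral operator with positive kernel. If moreover $\Ric\geq -N$, we solve the logarithmic Yamabe problem in every dimension. This covers all Poincar\'e--Einstein manifolds with $N\geq3$ and conformal infinity of nonnegative Yamabe type. On Poincar\'e--Einstein manifolds we also bound the logarithmic Yamabe constant sharply, from below by the classical Yamabe constant and from above by the asymptotic volume ratio. The lower bound extends Beckner's logarithmic Sobolev inequality.
\end{abstract}

\section{Introduction}

Scattering theory attaches to the conformal infinity of an asymptotically hyperbolic manifold a family of conformally covariant operators $\mathscr P^s_g$ of order $2s$, see \cite{MM,JS,GZ,CG}. The corresponding Yamabe problem was posed in \cite{GQ} and has been studied in \cite{KMW,MN}, among other works. On the round sphere, Fern\'andez and Salda\~na \cite[Theorem 1.1]{FS} differentiated this family at $s=0$. For H\"older continuous $u$ they proved that $(\mathscr P^s_gu-u)/s$ converges in $L^p(\S)$, $1\le p\le\infty$, to
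\begin{equation}\label{sphere}
\Pl_{\S}u(z)=c_N\int_{\S}\frac{u(z)-u(\zeta)}{|z-\zeta|^N}\,dV(\zeta)+A_Nu(z),\qquad c_N:=\pi^{-\frac N2}\Gamma(\tfrac N2),\quad A_N:=2\psi(\tfrac N2),
\end{equation}
where $\psi$ is the digamma function. They computed the spectrum, related the operator to the Euclidean logarithmic Laplacian of \cite{CW}, treated the cylinder, and formulated a logarithmic Yamabe problem. Its nonnegative solutions on $\S$ and $\mathbb R^N$ are classified in \cite{FKT,CZ,FS}. The subsequent paper \cite{CCH} differentiates at positive order, again on the sphere, and the logarithmic Laplacian on manifolds of \cite{Ch} is not conformally covariant. To our knowledge, neither the operator nor its Yamabe problem has been treated beyond the model spaces. That is the purpose of this paper.

Let $X$ be the interior of a compact connected manifold of dimension $N+1\geq2$ with boundary $M$. We call a smooth metric $g_+$ on $X$ \emph{asymptotically hyperbolic} if, on a collar $(0,\delta_0)\times M$,
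\begin{equation}\label{AH}
g_+=x^{-2}(dx^2+g_x),\qquad (x\partial_x)^i(g_x-g)=O(x)\ \text{ in }C^\infty(M)\quad\text{for all }i\geq0,
\end{equation}
where $g$ is a smooth metric on $M$. We call $g_+$ \emph{Poincar\'e--Einstein} if $\Ric=-Ng_+$ and $g_+$ is $C^2$ conformally compact with smooth conformal infinity. For $N\geq3$, such a metric has the form \eqref{AH} for every smooth representative $g$ of the conformal infinity, by \cite[Theorem A]{CDLS}. Note that \eqref{AH} allows the terms $x^N\ln x$ that occur for even $N$.

Let $L_s:=-\Delta_{g_+}-\frac{N^2}4+s^2$. For small $s>0$ and $f\in C^\infty(M)$, the conformal fractional Laplacian is defined by
\begin{equation}\label{Ps}
\mathscr P^s_gf:=4^s\frac{\Gamma(s)}{\Gamma(-s)}\,\tilde f,\qquad\text{where}\quad L_sU=0\ \text{ in }X,\quad U=x^{\frac N2-s}f+x^{\frac N2+s}\tilde f+o(x^{\frac N2+s}).
\end{equation}
For the metric $\eta g$ one replaces $x$ by a defining function of the form $\sqrt\eta\,x(1+O(x^{1/2}))$. The bottom $\lambda_1(X)$ of the spectrum of $-\Delta_{g_+}$ is at most $N^2/4$, and the usual assumption in the fractional Yamabe problem is $\lambda_1(X)>\frac{N^2}4-s^2$. It holds for all $s>0$ exactly when $\lambda_1(X)=N^2/4$. Our hypothesis is slightly stronger:
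\begin{equation}\tag{H}\label{H}
L_0\ \text{ is subcritical, that is, it has a positive Green function on }X.
\end{equation}
Equivalently, $L_0$ has a positive weak supersolution that is not a solution \cite{Pi}.

Condition \eqref{H} holds for every Poincar\'e--Einstein manifold with $N\geq3$ whose conformal infinity has nonnegative Yamabe constant, as observed in \cite[Lemma 3.3]{GuQ}. Indeed, Lee \cite{Lee} constructs a proper function $v>0$ with $\Delta_{g_+}v=(N+1)v$ and $|\nabla v|\le v$. Then $L_0v^{-N/2}=\frac{N(N+2)}4v^{-N/2}(1-|\nabla v|^2/v^2)\geq0$, strictly at a minimum point of $v$. Condition \eqref{H} also holds for convex cocompact hyperbolic manifolds with critical exponent less than $N/2$, where one sums the Green function of $\Hyp$ over the group.

Our first result extends \cite[Theorem 1.1]{FS}, which concerns $X=\Hyp$. We write $d:=\min\{d_g,1\}$, and $\Psi^m$ for the pseudodifferential operators on $M$ of order $m$ and type $(1,0)$.

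\begin{theorem}\label{thm:op}
Let $(X,g_+)$ be asymptotically hyperbolic and satisfy \eqref{H}. If $u\in C^\beta(M)$ for some $\beta>0$, then
\begin{equation}\label{formula}
\Pl_gu(z):=\frac d{ds}\Big|_{s=0}\mathscr P^s_gu(z)=\int_M(u(z)-u(\zeta))\,\cK(z,\zeta)\,dV_g(\zeta)+Q_g^{\log}(z)u(z).
\end{equation}
Here $Q_g^{\log}\in C^\infty(M)$, the kernel $\cK$ is symmetric and smooth off the diagonal, and
\begin{equation}\label{kernel}
\cK\geq c_0>0,\qquad \cK=c_Nd^{-N}+O(d^{\frac12-N}).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $(\mathscr P^s_gu-u)/s\to\Pl_gu$ in $C^\alpha(M)$ as $s\to0^+$, for every $\alpha\in(0,\beta)$.
\item[(ii)] $\Pl_g-\ln(1-\Delta_g)\in\Psi^{-1/2}$. The operator $\Pl_g$ is self-adjoint, with discrete spectrum and smooth eigenfunctions. Its first eigenvalue is simple and has a positive eigenfunction, and $\lambda_k(\Pl_g)-\ln\lambda_k(-\Delta_g)\to0$ as $k\to\infty$.
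\item[(iii)] $\Pl_{\eta g}\varphi=\eta^{-\frac N4}\Pl_g(\eta^{\frac N4}\varphi)-\varphi\ln\eta$ for all smooth $\varphi$ and smooth $\eta>0$.
\end{itemize}
Conversely, if $\lambda_1(X)=N^2/4$ and \eqref{H} fails, then $(\mathscr P^s_g1-1)/s\to-\infty$ uniformly on $M$.
\end{theorem}

By (iii), the metric $u^{4/N}g$ has constant curvature $Q^{\log}\equiv\mu$ if and only if $u$ is a positive solution of the \emph{logarithmic Yamabe equation}
\begin{equation}\label{Y}
\Pl_gu=\tfrac4Nu\ln u+\mu u\qquad\text{on }M.
\end{equation}
To study it, let
\[
\cE(u,v):=\frac12\iint_{M\times M}(u(z)-u(\zeta))(v(z)-v(\zeta))\cK(z,\zeta),\qquad \cQ(u,v):=\cE(u,v)+\int_MQ_g^{\log}uv,
\]
and let $\H$ be the completion of $C^\infty(M)$ in the norm $(\cE(u,u)+\|u\|_2^2)^{1/2}$. With $\Ent(f):=\int f\ln f-(\int f)\ln\int f$, define
\[
\cJ(u):=\frac{\cQ(u,u)-\frac2N\Ent(u^2)}{\|u\|_2^2},\qquad Y^{\log}(X):=\inf_{u\in C^\infty(M)\setminus\{0\}}\cJ(u).
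\]
For $u>0$ and $\tilde g=u^{4/N}g$, the number $\cJ(u)$ is the mean of $Q^{\log}_{\tilde g}$ plus $\frac2N\ln\Vol(M,\tilde g)$. By (iii), $Y^{\log}(X)$ does not depend on the representative $g$. Beckner's inequality \cite{B} states that
\begin{equation}\label{Beckner}
\int_{\S}u\,\Pl_{\S}u\geq\tfrac2N\Ent(u^2)+Y_N^{\log}\|u\|_2^2,\qquad Y^{\log}_N:=A_N+\tfrac2N\ln|\S|,
\end{equation}
with equality for constants. Thus $Y^{\log}(\Hyp)=Y_N^{\log}$. The same constants appear on every conformal infinity.

\begin{theorem}\label{thm:LS}
Assume \eqref{H}. For every $\eps>0$ there is $C_\eps$ such that
\[
\cQ(u,u)\geq\tfrac2N\Ent(u^2)+(Y_N^{\log}-\eps)\|u\|_2^2-C_\eps\|u\|_1^2\qquad\text{for all }u\in\H.
\]
\end{theorem}

We can now solve the logarithmic Yamabe problem. A \emph{weak solution} of \eqref{Y} is a function $0\le u\in\H$ with $\cQ(u,\varphi)=\int(\frac4Nu\ln u+\mu u)\varphi$ for all $\varphi\in\H$.

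\begin{theorem}\label{thm:Y}
Let $(X,g_+)$ be asymptotically hyperbolic and satisfy \eqref{H}.
\begin{itemize}
\item[(i)] Nontrivial weak solutions of \eqref{Y} are smooth and positive. For each $\delta>0$, those with $\|u\|_2=1$ and $\mu\le Y_N^{\log}-\delta$ form a compact subset of $C^\infty(M)$.
\item[(ii)] If $Y^{\log}(X)<Y_N^{\log}$, then $Y^{\log}(X)$ is attained by a smooth positive function.
\item[(iii)] If $\Ric\geq-Ng_+$, then $Y^{\log}(X)<Y_N^{\log}$ unless $X$ is isometric to $\Hyp$, and $Y^{\log}(X)$ is always attained by a smooth positive function. In particular, $[g]$ contains a smooth metric of constant logarithmic $Q$-curvature.
\end{itemize}
\end{theorem}

Part (iii) has no restriction on the dimension or on the Weyl tensor, and it uses no positive mass theorem.

Next we estimate $Y^{\log}(X)$ from both sides. Let $Y(M):=\inf_{\tilde g\in[g]}\Vol(M,\tilde g)^{\frac2N-1}\int R_{\tilde g}\,dV_{\tilde g}$ be the classical Yamabe constant. For $p\in X$, let $\cV(p):=\lim_{R\to\infty}|B_R(p)|/|B_R^{\Hyp}|$ be the asymptotic volume ratio.

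\begin{theorem}\label{thm:comp}
Let $(X,g_+)$ be Poincar\'e--Einstein with $N\geq3$ and satisfy \eqref{H}. Then, for every $p\in X$,
\begin{equation}\label{chain}
\frac{Y(M)}{Y(\S)}\leq\exp\big(Y^{\log}(X)-Y_N^{\log}\big)\leq\cV(p)^{\frac2N}.
\end{equation}
Equality on the left forces $X$ to be isometric to $\Hyp$. In particular, on every Poincar\'e--Einstein manifold with $N\geq3$ and $Y(M)>0$,
\[
\cQ(u,u)\geq\frac2N\Ent(u^2)+\Big(A_N+\ln\frac{Y(M)}{N(N-1)}\Big)\|u\|_2^2\qquad\text{for all }u\in\H.
\]
\end{theorem}

For $X=\Hyp$, both inequalities in \eqref{chain} are equalities and the last display is \eqref{Beckner}. The inequality between the two ends of \eqref{chain} is due to Dutta--Javaheri \cite{DJ} and Li--Qing--Shi \cite{LQS}.

The closest earlier result is that of Wang and Zhou \cite{WZ}, who bound the Yamabe constants of orders $2s\in(0,2)$ by $\cV(p)$. The right inequality in \eqref{chain} is its counterpart at order zero, and we use their idea of transplanting the radial solution from $\Hyp$. Laplacian comparison is turned into a distributional inequality on the boundary in \cite{MWYZ}, for the classical problem. Comparisons between Yamabe constants of positive orders are proved in \cite{CLW,WW,Z}. The left inequality in \eqref{chain} follows the Obata-type strategy of \cite{CLW}, but at order zero it requires a different identity, with a hypergeometric weight. Our compactness argument adapts Trudinger's $L^q$ estimate \cite{Tr}, with a differentiation in the exponent as in \cite{Gr}. An extension problem for the Euclidean logarithmic Laplacian is given in \cite{CHW}.

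Two limitations should be noted. Like $\mathscr P^s_g$, the operator $\Pl_g$ depends on the filling $X$ and not only on $(M,g)$. Also, we prove nothing when $\lambda_1(X)<N^2/4$, where the maximum principle that we use is not available.

Section~\ref{sec:op} contains the proof of Theorem~\ref{thm:op}, and Section~\ref{sec:fun} that of Theorem~\ref{thm:LS}. In Section~\ref{sec:Y} we prove parts (i) and (ii) of Theorem~\ref{thm:Y}. Part (iii) and Theorem~\ref{thm:comp} are proved in Section~\ref{sec:comp}. The appendix constructs the Poisson operator uniformly down to $s=0$.

\section{The conformal logarithmic Laplacian on a conformal infinity and its properties}\label{sec:op}

Throughout, $t:=-\ln x$, $s\in[0,\frac18]$, and $\sinh(st)/s$ means $t$ when $s=0$. Let $\rho$ be a smooth positive function on $X$ equal to $x$ near $M$, and let $\Lambda:=(1-\Delta_g)^{1/2}$. We use the following functional calculus \cite[Chapter XII]{Ta}. If $\varphi$ ranges over a bounded set of symbols of order $m$ on $[1,\infty)$, then $\varphi(\Lambda)$ is bounded in $\Psi^m$, and its symbol is $\varphi((1+|\xi|_g^2)^{1/2})$ modulo order $m-1$.

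On the collar, $dV_{g_+}=J^2\,dt\,dV_g$ with $J=x^{-N/2}(\det g_x/\det g)^{1/4}$, and
\begin{equation}\label{conj}
JL_sJ^{-1}=-\partial_t^2+s^2+x^2\Lambda^2+Z,\qquad Z=x^3Z_2+xZ_0.
\end{equation}
Here $Z_i=Z_i(x)$ is a differential operator of order $i$ on $M$. By \eqref{AH}, its coefficients are bounded together with all their derivatives in $t$ and along $M$.

\subsection{Barriers and the Poisson operator}

Consider the functions
\[
w_1:=x^{\frac N2}(1-x^{\frac12}),\quad w_2:=x^{\frac N2}(t-x^{\frac12}),\quad w_3:=x^{\frac N2}(x^s+x^{\frac12}),\quad w_4:=x^{\frac N2}\Big(\frac{\sinh st}s+x^{\frac12}\Big).
\]
By \eqref{conj}, we can fix $\delta>0$, independent of $s$, such that on $\mathcal C:=\{x\le\delta\}$ they are positive and
\[
L_sw_1,\ L_sw_2\geq cx^{\frac{N+1}2},\qquad L_sw_3,\ L_sw_4\le0.
\]
Let $\chi=\chi(x)$ be a cutoff supported in $\{x<\delta\}$ and equal to $1$ for $x\le\delta/2$. We call $W$ \emph{admissible} if $\liminf_{x\to0}\min_M(W/w_2)\geq0$.

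\begin{lemma}\label{lem:mp}
(a) If $W$ is admissible, $L_sW\geq0$ in $\mathcal C$, and $W\geq0$ on $\{x=\delta\}$, then $W\geq0$ in $\mathcal C$.

(b) Let $L_{s_1}$ be subcritical and $s\in[s_1,\frac18]$. If $W$ is admissible and $L_sW\geq0$ in $X$, then $W\geq0$. If $e$ is smooth and $|e|\le\rho^{(N+1)/2}$, then $L_sW=e$ has a solution $W=R_se$ with $|W|\le C\rho^{N/2}$, where $C$ is independent of $s$.
\end{lemma}

\begin{proof}
For (a), note that $W+\eps w_2>0$ near $M$. On the remaining compact region the maximum principle holds, because $w_2$ is a positive strict supersolution.

For (b), let $0\le\theta\in C_c^\infty(X)$. The solutions of $L_{s_1}w=\theta$ on $\{\rho>1/j\}$ with zero boundary values increase to the Green potential $w$ of $\theta$. Comparison with $w_1$ near $M$ gives $w\le C\rho^{N/2}$. If $\theta$ is large on a large compact set, then $\bar w_i:=\chi w_i+w$ is positive and satisfies $L_s\bar w_i\geq c\rho^{(N+1)/2}$ on $X$, for $i=1,2$. The first claim follows as in (a), using $\bar w_2$. The second follows by exhaustion, with barriers $\pm C\bar w_1$.
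\end{proof}

We say that a continuous function $U$ has \emph{$s$-data} $(f,h)$ if, uniformly on $M$,
\begin{equation}\label{data}
JU=f\,\frac{\sinh st}{s}+h\,e^{-st}+O(e^{-t/2})\qquad\text{as }t\to\infty.
\end{equation}
One may replace $J$ by $x^{-N/2}$ here. Let $\kappa_s:=4^s\Gamma(1+s)/\Gamma(1-s)$, and let $\kappa'$ be its derivative at $s=0$. The following result is proved in the appendix.

\begin{proposition}\label{prop:poisson}
Let $L_{s_1}$ be subcritical and $s\in[s_1,\frac18]$. For every $f\in C^\infty(M)$ there is a unique solution $\cU_sf$ of $L_sU=0$ with $s$-data of the form $(f,\cN_sf)$. We have
\[
\cN_s=\frac{1-\kappa_s^{-1}\Lambda^{2s}}{2s}+B_s,\qquad\text{with }\{B_s\}\text{ bounded in }\Psi^{-1/2},
\]
where for $s=0$ the fraction means $\frac12(\kappa'-\ln\Lambda^2)$. The function $\cU_sf$ is locally bounded, and \eqref{data} holds with all derivatives in $t$ and along $M$, both uniformly in $s$. If $\theta\in C_c^\infty(X)$, then $R_s\theta$ has $s$-data $(0,b)$ for some $b\in C^\infty(M)$.
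\end{proposition}

By Lemma~\ref{lem:mp}, $\cU_sf\geq0$ if $f\geq0$. Comparing \eqref{Ps} with \eqref{data} gives, for $s>0$,
\begin{equation}\label{PN}
\mathscr P^s_g=\kappa_s(I-2s\cN_s)=\Lambda^{2s}-2s\kappa_sB_s.
\end{equation}

We also need a Green identity. Let $\chi_T$ be a cutoff on $X$ that equals $1$ outside $\{t>T\}$, vanishes for $t\geq T+1$, and is a fixed function of $t-T$ in between.

\begin{lemma}\label{lem:green}
Assume \eqref{H}. If $U$ has $0$-data $(f,h)$ and $\varphi\in C^\infty(M)$, then
\[
\lim_{T\to\infty}\int_XU\,L_0(\chi_T\,\cU_0\varphi)\,dV_{g_+}=\int_M(h\varphi-f\,\cN_0\varphi)\,dV_g.
\]
\end{lemma}

\begin{proof}
Let $V_1:=ft+h$ and $V_2:=\varphi t+\cN_0\varphi$. By \eqref{conj}, up to an error $O(Te^{-T/2})$, the integral equals
\[
\iint V_1(-2\chi_T'V_2'-\chi_T''V_2)\,dt\,dV_g=\iint\chi_T'\,(V_1'V_2-V_1V_2')\,dt\,dV_g.
\]
Now use $V_1'V_2-V_1V_2'=f\,\cN_0\varphi-h\varphi$ and $\int\chi_T'\,dt=-1$.
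\end{proof}

Taking $U=\cU_0f$ shows that $\cN_0$ is symmetric.

\subsection{Regularity and the proof of Theorem \ref{thm:op}}

An operator with logarithmic symbol gains no derivatives, so the usual bootstrap does not apply. We use instead that its inverse is small at high frequencies.

\begin{lemma}\label{lem:reg}
Let $B\in\Psi^0$, and let $F\in C^\infty(\mathbb R)$ have bounded derivatives of every positive order. If $u\in L^2(M)$ solves $(\ln\Lambda^2+B)u=F(u)$, then $u\in C^\infty(M)$. Its $C^k$ norms are controlled by $\|u\|_2$, $B$, $F(0)$, and the bounds on the derivatives of $F$.
\end{lemma}

\begin{proof}
Let $\varsigma\in C_c^\infty(\mathbb R)$ equal $1$ on $[-2,2]$. For $R\geq2$, set $T_R:=(1-\varsigma(\Lambda/R))(\ln\Lambda^2)^{-1}$. The families $\varsigma(\Lambda/R)$ and $(\ln R)T_R$ are bounded in $\Psi^0$, hence on $L^2$ and on each $C^{k+1/2}$. The function $u$ is a fixed point of
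\[
w\longmapsto\varsigma(\Lambda/R)u+T_R(F(w)-Bw).
\]
For $R\geq R_0$ this map is a contraction of $L^2$, so the iterates $u_i$ starting from $u_0=0$ converge to $u$. Enlarging $R_0$, we also have, for $k=0$,
\begin{equation}\label{iter}
\|u_{i+1}\|_{C^{k+1/2}}\le\|\varsigma(\Lambda/R)u\|_{C^{k+1/2}}+\tfrac12\big(1+\|u_i\|_{C^{k+1/2}}\big).
\end{equation}
Hence $u\in C^{1/2}$. Then \eqref{iter} shows that the iterates are bounded in $C^{1/2}$ uniformly in $R\geq R_0$. Moser's composition estimate now gives $\|F(u_i)\|_{C^{k+1/2}}\le C_k(1+\|u_i\|_{C^{k+1/2}})$, with $C_k$ independent of $R$. So \eqref{iter} holds for any given $k$ once $R$ is large, and $u\in C^{k+1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
\emph{The derivative.} Apply Proposition~\ref{prop:poisson} with $s_1=0$, and let $f$ be smooth. Along a subsequence of any sequence $s\to0$, $\cU_sf$ converges locally to some $U$, and $\cN_sf$ converges in $C^\infty(M)$ to some $h$. Since \eqref{data} is uniform, $U$ has $0$-data $(f,h)$, so $h=\cN_0f$. By \eqref{PN}, the quotients $(\mathscr P_g^s-I)/s$ converge on smooth functions to
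\begin{equation}\label{Plog}
\Pl_g=\kappa'-2\cN_0=\ln\Lambda^2-2B_0.
\end{equation}
For each $\eps>0$ these quotients are bounded in $\Psi^\eps$ as $s\to0$. They are therefore uniformly bounded from $C^{\beta'}$ to $C^\alpha$ if $\alpha<\beta'<\beta$ are not integers. Since $u$ is a $C^{\beta'}$ limit of smooth functions, (i) follows. Definition \eqref{Ps} gives $\mathscr P^s_{\eta g}\varphi=\eta^{-\frac{N+2s}4}\mathscr P^s_g(\eta^{\frac{N-2s}4}\varphi)$, and differentiating gives (iii).

\emph{The kernel.} Let $-\cK$ be the Schwartz kernel of $\Pl_g$ off the diagonal. It is smooth and symmetric. By \eqref{Plog}, the symbol of $\Pl_g$ is $\ln|\xi|_g^2$ modulo order $-\frac12$. The Euclidean multiplier $\ln|\xi|^2$ has kernel $-c_N|y|^{-N}$ for $y\neq0$ \cite{CW}, and operators of order $-\frac12$ have kernels $O(d^{1/2-N})$. This gives the expansion in \eqref{kernel}. Put $Q_g^{\log}:=\Pl_g1$. For small $\alpha>0$, the function $u-u(z)$ is a $C^\alpha$ limit of functions vanishing near $z$, and $\Pl_g:C^\alpha\to C^0$ is continuous. This proves \eqref{formula}.

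For the lower bound, fix $0\le\theta\in C_c^\infty(X)$ with $\theta\not\equiv0$. Then $R_0\theta>0$, and Lemma~\ref{lem:mp}(a) gives $R_0\theta\geq cw_3$ in $\mathcal C$. So its data $(0,b)$ satisfy $b\geq c$. For smooth $f\geq0$, Lemma~\ref{lem:green} yields $\int_X\theta\,\cU_0f=\int_Mbf\geq c\int_Mf$. By Harnack's inequality, $\cU_0f\geq c\int_Mf$ on $\{x=\delta\}$, and so $\cU_0f\geq cw_3\int_Mf$ in $\mathcal C$. For $z$ outside the support of $f$, it follows that
\[
\int_M\cK(z,\zeta)f(\zeta)\,dV_g(\zeta)=2\cN_0f(z)\geq c\int_Mf.
\]
Thus $\cK\geq c_0>0$.

\emph{The spectrum.} By \eqref{Plog}, $\Pl_g$ is a compact symmetric perturbation of $\ln\Lambda^2$. So it is self-adjoint with discrete spectrum, and its eigenfunctions are smooth by Lemma~\ref{lem:reg}. Write the perturbation as an operator of norm at most $\eps$ plus one of finite rank $j$. Then
\[
\lambda_{k-j}(\ln\Lambda^2)-\eps\le\lambda_k(\Pl_g)\le\lambda_{k+j}(\ln\Lambda^2)+\eps,
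\]
and Weyl's law gives the asymptotics in (ii). Since $\cK>0$, we have $\cE(|u|,|u|)<\cE(u,u)$ whenever $u$ changes sign. So first eigenfunctions do not change sign, and the first eigenvalue is simple. By \eqref{formula} they have no zeros.

\emph{The converse.} Let $\lambda_1(X)=N^2/4$. Then $L_s$ is subcritical for each $s>0$, so $U_s:=\cU_s1>0$ is defined. Let $m_s:=\min_{\{x=\delta\}}U_s$. Lemma~\ref{lem:mp}(a) gives constants $c,C>0$, independent of $s$, such that in $\mathcal C$
\[
U_s\geq w_4-Cw_1,\qquad\text{and}\qquad U_s\geq w_4+(cm_s-C)w_3\quad\text{if }cm_s\geq C.
\]
If $m_s\to\infty$ as $s\to0$, the second bound gives $\cN_s1\geq cm_s-C\to\infty$, and the claim follows from \eqref{PN}. Otherwise, by Harnack's inequality, a subsequence of $U_s$ converges to a solution $U\geq0$ of $L_0U=0$. By the first bound, $U\geq x^{N/2}(t-C)$ in $\mathcal C$, so $U>0$. For large $A$, the function equal to $\min\{U,Aw_1\}$ in $\mathcal C$ and to $U$ elsewhere is a positive supersolution. It equals $Aw_1$ near $M$, so it is not a solution. Hence \eqref{H} holds.
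\end{proof}

\section{Functional setting and a logarithmic Sobolev inequality}\label{sec:fun}

From now on we assume \eqref{H}. By Theorem~\ref{thm:op}(ii), $\H$ is the form domain of $\ln\Lambda^2$. It embeds compactly in $L^2(M)$ and contains $H^\alpha(M)$ for every $\alpha>0$. The double integral formula for $\cE$ extends to $\H$ by Fatou's lemma. If $\phi$ is Lipschitz and $u\in\H$, then $\phi(u)\in\H$: indeed, if smooth $u_n$ converge to $u$ in $\H$, then $\phi(u_n)$ is bounded in $\H$ and converges in $L^2$.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
By density and Fatou's lemma, we may assume that $u$ is smooth. Choose finitely many smooth functions $\chi_i$ with $\sum\chi_i^2=1$, supported in small balls $O_i\subset M$. Choose embeddings $\iota_i:O_i\to\S$ such that the pullbacks $g_i$ of the round metric satisfy $(1-\eps)g\le g_i\le(1+\eps)g$. Let $J_i$ be the Jacobian of $\iota_i$, and define an isometry $T_i:L^2(O_i)\to L^2(\S)$ by $T_iu:=(J_i^{-1/2}u)\circ\iota_i^{-1}$. Below, $C$ depends only on $N$.

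By Theorem~\ref{thm:op}(ii) on $M$ and on $\S$, the operator
\[
D:=\sum_i\chi_iT_i^*\,\Pl_{\S}\,T_i\chi_i-\Pl_g
\]
has symbol $\sum_i\chi_i^2\ln(|\xi|_{g_i}^2/|\xi|_g^2)$ modulo order $-\frac12$. This symbol has order zero and modulus at most $C\eps$. So $D$ is the sum of an operator of norm at most $C\eps$ on $L^2$ and a compact operator. If $\|u_n\|_2=1$ and $\|u_n\|_1\to0$, then $u_n\rightharpoonup0$ in $L^2$. Arguing by contradiction, we obtain
\[
\langle Du,u\rangle\le C\eps\|u\|_2^2+C_\eps\|u\|_1^2.
\]
Apply \eqref{Beckner} to each $T_i(\chi_iu)$. Since $|\ln J_i|\le C\eps$, we get
\[
\cQ(u,u)+\langle Du,u\rangle\geq\tfrac2N\sum_i\Ent(\chi_i^2u^2)+(Y_N^{\log}-C\eps)\|u\|_2^2.
\]
Finally, $\Ent$ is convex and homogeneous of degree one, so $\sum_i\Ent(\chi_i^2u^2)\geq\Ent(u^2)$.
\end{proof}

In particular, $Y^{\log}(X)>-\infty$, and $u^2\ln u^2\in L^1(M)$ for $u\in\H$. Since $|u\varphi|\ln_+|u|\le u^2\ln_+|u|+\varphi^2\ln_+|\varphi|$, the weak formulation of \eqref{Y} is meaningful. Density and Fatou's lemma also give $\cJ(u)\geq Y^{\log}(X)$ for all $u\in\H\setminus\{0\}$.

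\section{The logarithmic Yamabe problem}\label{sec:Y}

A bound on $\cJ$ gives no bound in $\H$, as concentrating bubbles show. We therefore rely on a priori estimates. We call $0\le u\in\H$ a \emph{$\mu$-subsolution} if
\begin{equation}\label{sub}
\cQ(u,\phi(u))\le\int_M\big(\tfrac4Nu\ln u+\mu u\big)\phi(u)
\end{equation}
for every nondecreasing Lipschitz function $\phi$ with $\phi(0)=0$. Weak solutions of \eqref{Y} have this property.

\begin{lemma}\label{lem:bdd}
A family of $\mu$-subsolutions with $\mu\le\mu_0$ and uniformly integrable squares is bounded in $L^\infty(M)$. In particular, every $\mu$-subsolution is bounded.
\end{lemma}

\begin{proof}
Note that $c_N|\mathbb S^{N-1}|=2$. By \eqref{kernel}, for $0<r<1$ and $z\in M$,
\[
\int_{d(z,\cdot)>r}\cK(z,\cdot)\geq2\ln\frac1r-C,\qquad \int_{d(z,\cdot)>r}\cK(z,\cdot)\,u\le r^{-\frac N2}\omega(r).
\]
Here $\omega$ is nondecreasing, depends only on the family, and $\omega(0^+)=0$. For the second bound, split the integral at $d=\sqrt r$ and apply the Cauchy--Schwarz inequality to each part.

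Let $k\geq1$ and $v:=(u-k)_+$. If $u(z)>u(\zeta)$, then $v(\zeta)\le v(z)u(\zeta)/u(z)$. Since $(1-y)_+^2\geq1-2y$, for any measurable choice of $r(z)\in(0,1)$ we obtain
\[
\cE(u,v)\geq\int_{\{u>k\}}u(z)v(z)\int_M\Big(1-\frac{u(\zeta)}{u(z)}\Big)_+^2\cK(z,\zeta)
\geq\int_{\{u>k\}}v(z)\int_{d(z,\zeta)>r(z)}(u(z)-2u(\zeta))\,\cK(z,\zeta).
\]
Take $r(z)=\eta\,u(z)^{-2/N}$ with $\eta\in(0,1)$. Then
\[
\cE(u,v)\geq\int_Muv\Big(\tfrac4N\ln u+2\ln\tfrac1\eta-C-2\eta^{-\frac N2}\omega(k^{-\frac2N})\Big).
\]
Choose first $\eta$ small and then $k$ large, so that the bracket is at least $\frac4N\ln u+\mu_0+\|Q_g^{\log}\|_\infty+1$. Now \eqref{sub} gives $\int uv\le0$, so $u\le k$.
\end{proof}

\begin{lemma}\label{lem:Lq}
For each $\delta>0$, the $\mu$-subsolutions with $\|u\|_2=1$ and $\mu\le Y_N^{\log}-\delta$ are uniformly bounded.
\end{lemma}

\begin{proof}
Each such $u$ is bounded. So $\ell(q):=\ln\int u^q$ is smooth and convex on $[2,3]$, with $\ell(2)=0$. Let $q\in(2,3]$, $v:=u^{q/2}$, and $\theta:=4(q-1)/q^2\le1$. We have $\Ent(v^2)=(q\ell'-\ell)e^\ell$, and $\|v\|_1\le C$ by H\"older's inequality.

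The Stroock--Varopoulos inequality $(a-b)(a^{q-1}-b^{q-1})\geq\theta(a^{q/2}-b^{q/2})^2$ gives $\cE(u,u^{q-1})\geq\theta\,\cE(v,v)$. We use \eqref{sub} with $\phi(u)=u^{q-1}$, apply Theorem~\ref{thm:LS} to $v$, and divide by $e^\ell$. This yields
\[
\theta\Big[\tfrac2N(q\ell'-\ell)+Y_N^{\log}-\eps-C_\eps e^{-\ell}\Big]-(1-\theta)\|Q_g^{\log}\|_\infty\le\tfrac4N\ell'+Y_N^{\log}-\delta.
\]
Now $\theta q-2=2(q-2)/q$, and $(q-2)\ell'\geq\ell$ by convexity. Also, $|\frac2q-\theta|$ and $1-\theta$ are $O(q-2)$. Hence, for $\eps\le1$ and whenever $\ell(q)\geq0$,
\[
\delta\le\eps+C_\eps e^{-\ell(q)}+C(q-2)(1+\ell(q)).
\]
We may assume $\delta\le1$. Take $\eps=\delta/4$, then $\ell_0>0$ with $C_\eps e^{-\ell_0}\le\delta/4$, and then $q_0\in(2,3]$ with $C(q_0-2)(1+\ell_0)\le\delta/4$. The function $\ell$ cannot take the value $\ell_0$ on $(2,q_0]$, so $\ell(q_0)<\ell_0$. Thus the family is bounded in $L^{q_0}$, and Lemma~\ref{lem:bdd} applies.
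\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}, parts (i) and (ii)]
Let $u$ be a nontrivial weak solution. It is bounded by Lemma~\ref{lem:bdd}. Let $\varphi:=(k-u)_+$ with $k>0$. The integrand of $\cE(u,\varphi)$ is nonpositive and $\cK\geq c_0$, so $\cE(u,\varphi)\le c_0\int\varphi\,(|M|u-\|u\|_1)$. The equation then gives
\[
\int_M\varphi\Big[c_0\|u\|_1+\tfrac4Nu\ln u+(\mu-Q_g^{\log}-c_0|M|)u\Big]\le0.
\]
For small $k$ the bracket is positive on $\{u<k\}$, so $u\geq k$. After modifying the nonlinearity outside the range of $u$, Lemma~\ref{lem:reg} shows that $u$ is smooth.

If $\|u\|_2=1$ and $\mu\le Y_N^{\log}-\delta$, all these bounds are uniform. Indeed, $\|u\|_\infty\le C$ by Lemma~\ref{lem:Lq}, $\|u\|_1\geq1/\|u\|_\infty$, and $\mu=\cJ(u)\geq Y^{\log}(X)$. This proves (i).

For (ii), let $\nu>0$ and
\[
\mu_\nu:=\inf\Big\{\nu\int_M|\nabla u|^2+\cJ(u)\ :\ u\in H^1(M),\ \|u\|_2=1\Big\}.
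\]
Then $\mu_\nu\to Y^{\log}(X)$ as $\nu\to0$. The functional $\cJ$ is bounded below, and $H^1$ embeds compactly in $L^q$ for some $q>2$. So the infimum is attained at some $u_\nu$, and we may take $u_\nu\geq0$. It solves
\[
-\nu\Delta_gu_\nu+\Pl_gu_\nu=\tfrac4Nu_\nu\ln u_\nu+\mu_\nu u_\nu
\]
weakly. Since $\nabla u_\nu\cdot\nabla\phi(u_\nu)\geq0$ for nondecreasing $\phi$, it is a $\mu_\nu$-subsolution.

By Lemma~\ref{lem:Lq}, the $u_\nu$ are uniformly bounded for small $\nu$. As $\cJ(u_\nu)\le\mu_\nu$, they are also bounded in $\H$. A subsequence converges weakly in $\H$ and almost everywhere to a bounded $u\geq0$. By dominated convergence and lower semicontinuity, $\|u\|_2=1$ and $\cJ(u)=Y^{\log}(X)$. Thus $u$ is a weak solution of \eqref{Y}, and it is smooth and positive by (i).
\end{proof}

\section{Comparison with hyperbolic space}\label{sec:comp}

On $\Hyp$ we have $g_+=dr^2+\sinh^2r\,g_{\S}$ and $x=2e^{-r}$. The function $\cU_01$ is radial and positive, and we denote it by $\Phi(r)$. It satisfies $(\sinh^Nr\,\Phi')'=-\frac{N^2}4\sinh^Nr\,\Phi$, so $\Phi'<0$ for $r>0$. By \eqref{sphere} and \eqref{Plog},
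\begin{equation}\label{Phi}
\Phi(r)=(2e^{-r})^{\frac N2}\big(r-\ln2+\beta_N+O(e^{-r/2})\big),\qquad \beta_N:=\tfrac12(\kappa'-A_N).
\end{equation}

\subsection{A volume bound}

\begin{proposition}\label{prop:vol}
Assume \eqref{H} and $\Ric\geq-Ng_+$. For every $p\in X$ there is a positive function $u_p\in C^{1/2}(M)$ such that
\[
\Pl_gu_p\le\tfrac4Nu_p\ln u_p+A_Nu_p,\qquad \int_Mu_p^2=|\S|\,\cV(p).
\]
Consequently, $Y^{\log}(X)\le\cJ(u_p)\le Y_N^{\log}+\frac2N\ln\cV(p)$.
\end{proposition}

\begin{proof}
Let $r:=d_{g_+}(p,\cdot)$. By \eqref{AH}, $\nabla^2t\geq\frac12(g_+-dt^2)$ on a region $\{t\geq t_0\}$ that does not contain $p$. Consider a unit speed minimizing geodesic from $p$ to a point of this region. After its last entry into the region, $\ddot t\geq\frac12(1-\dot t^2)$, and $\dot t\geq0$ at the time of entry. Hence $\dot t\geq\tanh(\tau/2)$, where $\tau\geq t-t_0$ is the time elapsed since entry. It follows that $0\le1-\partial_tr\le Ce^{-t}$ almost everywhere, and so
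\[
r(t,z)=t+b(z)+O(e^{-t})
\]
uniformly, for some function $b$ on $M$. For nearby $z,\zeta$ and all $t\geq t_0$, we get $|b(z)-b(\zeta)|\le Ce^{-t}+Ce^td(z,\zeta)$. Optimizing in $t$ gives $b\in C^{1/2}(M)$.

Set $u_p:=(2e^{-b})^{N/2}$. As $R\to\infty$, we have $|B_R(p)|\sim\frac1Ne^{NR}\int_Me^{-Nb}$ and $|B_R^{\Hyp}|\sim\frac1Ne^{NR}2^{-N}|\S|$. This gives the formula for $\int u_p^2$.

By \eqref{Phi}, the function $\Phi(r)$ on $X$ has $0$-data $(u_p,h)$, where $h=u_p(\beta_N-\frac2N\ln u_p)$. The Laplacian comparison theorem gives $\Delta_{g_+}r\le N\coth r$ in distributions. Since $\Phi'\le0$, it follows that $L_0\Phi(r)\le0$ in distributions. For smooth $\varphi\geq0$ we have $\cU_0\varphi\geq0$, so Lemma~\ref{lem:green} gives $\int h\varphi\le\int u_p\,\cN_0\varphi$. Thus $h\le\cN_0u_p$, and
\[
\Pl_gu_p=\kappa'u_p-2\cN_0u_p\le A_Nu_p+\tfrac4Nu_p\ln u_p.
\]
Multiplying by $u_p$ and integrating gives $\cJ(u_p)\le A_N+\frac2N\ln\int u_p^2$.
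\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}, part (iii)]
By the Bishop--Gromov theorem, $\cV(p)\le1$, with equality only if $X$ is isometric to $\Hyp$. If $Y^{\log}(X)<Y_N^{\log}$, part (ii) applies. Otherwise, Proposition~\ref{prop:vol} shows that $\cV(p)=1$ and that $u_p$ is a minimizer. Then $u_p$ is a weak solution of \eqref{Y} for some $\mu$, and it is smooth by part (i).
\end{proof}

\subsection{A scalar curvature bound}

\begin{proposition}\label{prop:obata}
Let $(X,g_+)$ be Poincar\'e--Einstein with $N\geq3$ and satisfy \eqref{H}. If $Q_g^{\log}\equiv A_N$, then
\[
\int_MR_g\,dV_g\le N(N-1)\Vol(M,g),
\]
and equality implies that $X$ is isometric to $\Hyp$.
\end{proposition}

\begin{proof}
Let $n:=N+1$. The idea is to change variables in $\cU_01$ so that on $\Hyp$ it becomes $\cosh r$, and to integrate a divergence identity for the new function.

\emph{Step 1: the model function.} Write $\Phi(r)=F(\cosh r)$. Then
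\begin{equation}\label{F}
(v^2-1)F''+nvF'+\tfrac{N^2}4F=0,
\end{equation}
and $F(v)$ is a positive multiple of ${}_2F_1(\frac N2,\frac N2;\frac n2;\frac{1-v}2)$. This defines $F$ on $(-1,\infty)$. Let $\xi:=\frac{1+v}2$. Differentiating, and using Euler's transformation and Euler's integral, we find
\[
-F'(v)=c\,\xi^{-\frac n2}I,\qquad I:=\int_0^1\vartheta^{-\frac12}(1-\vartheta)^{\frac N2}(1-\vartheta+\vartheta\xi)^{-\frac12}\,d\vartheta,\qquad c>0.
\]
So $F$ is a decreasing diffeomorphism of $(-1,\infty)$ onto $(0,\infty)$. Define $y(v):=|F'(v)|^{-2/n}$, a positive multiple of $\xi I^{-2/n}$. We claim that
\begin{equation}\label{y}
y'/y\geq1/(1+v),\qquad y''\geq0.
\end{equation}
The first bound holds because $I$ decreases in $\xi$. For the second, put $\eta:=1/\xi$. Each function
\[
(1-\vartheta+\vartheta\xi)^{-\frac12}=\Big(\frac{\eta}{(1-\vartheta)\eta+\vartheta}\Big)^{\frac12}
\]
is concave in $\eta$. So $I$ is concave in $\eta$, and $G(\eta):=I^{-2/n}$ is convex. Hence $\xi G(1/\xi)$ is convex in $\xi$.

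Let $\phi$ be the solution on $(-1,\infty)$, analytic at $v=1$ and with $\phi(1)=1$, of
\begin{equation}\label{phi}
\big(|v^2-1|^{\frac n2}y^{1-N}\phi'\big)'=N|v^2-1|^{\frac n2}y^{-N}y''\phi.
\end{equation}
It exists because $v=1$ is a regular singular point with exponents $0$ and $1-\frac n2$. Integrating from $v=1$ and using \eqref{y}, we get $\phi\geq1$, $\phi'(1)=0$, and $\phi'/(v^2-1)\geq0$.

\emph{Step 2: a divergence identity.} Let $U:=\cU_01>0$ on $X$, and let $v:=F^{-1}(U)$. This function is smooth and proper. Set
\[
D:=|\nabla v|^2-v^2+1,\qquad S:=\frac Dy,\qquad E:=\nabla^2v-\frac{\Delta v}ng_+,
\]
where $y$, $\phi$, and $F$ are evaluated at $v$. From $L_0U=0$ and \eqref{F},
\[
\Delta v=nv-\frac{F''}{F'}D=nv+\frac n2y'S.
\]
Therefore $\nabla D=2E\nabla v+y'S\nabla v$, that is, $y\nabla S=2E\nabla v$. The Einstein equation gives $\dv E=\frac Nn\nabla(\Delta v-nv)=\frac N2\nabla(y'S)$. Combining these two facts,
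\[
\dv(y^{1-N}\nabla S)=2y^{-N}|E|^2+Ny^{-N}y''|\nabla v|^2S.
\]
On the other hand, \eqref{phi} and \eqref{F} give
\[
\dv(y^{1-N}\nabla\phi)-Ny^{-N}y''|\nabla v|^2\phi=-y^{1-N}\phi'D\Big(\frac{F''}{F'}+\frac{nv}{v^2-1}\Big)=-\frac{N^2F}{4|F'|}\,\frac{\phi'}{v^2-1}\,y^{1-N}D.
\]
Hence
\begin{equation}\label{div}
\dv\big(y^{1-N}(\phi\nabla S-S\nabla\phi)\big)=y^{-N}\Big(2\phi|E|^2+\frac{N^2F}{4|F'|}\,\frac{\phi'}{v^2-1}\,D^2\Big)\geq0.
\end{equation}

\emph{Step 3: asymptotics.} All expansions in this step may be differentiated in $t$ and along $M$. Let $j:=R_g/(2(N-1))$. For a Poincar\'e--Einstein metric, $g_x=g-x^2P_g+O(x^3)$, where $P_g$ is the Schouten tensor, whose trace is $j$; see \cite{GZ,CDLS}. So $\partial_t\ln\sqrt{\det g_x}=jx^2+O(x^3)$.

Since $Q_g^{\log}\equiv A_N$, the function $W:=x^{-N/2}U$ equals $t+\beta_N+O(x^{1/2})$. The equation $L_0U=0$ becomes
\[
W_{tt}=(jx^2+O(x^3))\big(\tfrac N2W-W_t\big)-x^2\Delta_{g_x}W=jx^2\big(\tfrac N2(t+\beta_N)-1\big)+O(x^{\frac52}).
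\]
Thus $W=t+\beta_N+jx^2(\frac N8t+c)+O(x^{5/2})$, where $c$ depends only on $N$. The same expansion holds for $x^{-N/2}\Phi(t+\ln2)$, with $j=N/2$. Also, $\Phi'(t+\ln2)=x^{N/2}(-\frac N2t+O(1))$. Writing $v=\cosh(\tau+\ln2)$ near $M$, we obtain
\[
\tau=t-\tfrac14(j-\tfrac N2)x^2+O(x^2/t),\qquad |\nabla\tau|^2=1+(j-\tfrac N2)x^2+O(x^2/t).
\]
Since $D=(v^2-1)(|\nabla\tau|^2-1)$, it follows that $D\to j-\frac N2$ and $|\nabla D|_{g_+}\to0$ uniformly at $M$. For large $\sigma$, the level set $\{v=\sigma\}$ is a graph over $M$. Its area element is $\sigma^N(1+o(1))\,dV_g$, and $|\nabla v|=\sigma(1+o(1))$ on it.

\emph{Step 4: integration.} The integral of \eqref{div} over $\{v\le\sigma\}$ equals
\begin{equation}\label{flux}
y^{-N}\phi\int_{\{v=\sigma\}}\Big[\partial_\nu D-\Big(\frac{y'}y+\frac{\phi'}\phi\Big)|\nabla v|D\Big]=\Theta(\sigma)\Big(\int_M(\tfrac N2-j)\,dV_g+o(1)\Big),
\end{equation}
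where
\[
\Theta(\sigma):=(\sigma^2-1)^{\frac n2}y^{-N}\phi\,\Big(\frac{y'}y+\frac{\phi'}\phi\Big)>0.
\]
Here we used that $\sigma(y'/y+\phi'/\phi)\geq\frac12$ for $\sigma\geq1$. Since \eqref{flux} is nonnegative, $\int_M(\frac N2-j)\geq0$. This is the asserted inequality.

Suppose that equality holds. By \eqref{phi},
\[
\Theta'=n(\sigma^2-1)^{\frac n2}y^{-N}\phi\,\frac{y'}y\,\lambda',\qquad \lambda:=\ln\Big(\sqrt{\sigma^2-1}\,\frac{y'}y\Big),
\]
so $|\Theta'|\le n|\lambda'|\Theta$. Near infinity, $F(v)=v^{-N/2}(a_1(1/v)\ln v+a_2(1/v))$, with $a_1,a_2$ analytic and $a_1(0)\neq0$. Therefore $\lambda'=O(1/(\sigma\ln^2\sigma))$, and $\Theta$ is bounded. So \eqref{flux} tends to zero, and \eqref{div} gives $E\equiv0$. Then $S$ is constant. It tends to zero at $M$, so $D\equiv0$ and $\nabla^2v=vg_+$. At a minimum point of $v$ we have $v=1$. Thus $v=\cosh r$, where $r$ is the distance from that point, and $\nabla^2r=\coth r\,(g_+-dr^2)$. Hence $X$ is isometric to $\Hyp$.
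\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The right inequality in \eqref{chain} is Proposition~\ref{prop:vol}. By Theorem~\ref{thm:Y}(iii), we may choose $g$ to be a minimizing metric. Replacing $g$ by $cg$ subtracts $\ln c$ from $Q^{\log}_g$, so we may assume that $Q_g^{\log}\equiv A_N$. With $V:=\Vol(M,g)$, we then have $Y^{\log}(X)=A_N+\frac2N\ln V$. Proposition~\ref{prop:obata} gives
\[
Y(M)\le V^{\frac2N-1}\int_MR_g\le N(N-1)V^{\frac2N}=Y(\S)\exp\big(Y^{\log}(X)-Y_N^{\log}\big),
\]
because $Y(\S)=N(N-1)|\S|^{2/N}$. It also gives the equality statement. The last assertion follows because $Y(M)>0$ implies \eqref{H}.
\end{proof}

\appendix

\section{Parametrix results}

We prove Proposition~\ref{prop:poisson}. For smooth compactifications and $s>0$, the structure of $\mathscr P^s_g$ is known from \cite{MM,JS,GZ}. We need estimates that are uniform down to $s=0$ and assume only \eqref{AH}. All bounds below are uniform in $s\in[s_1,\frac18]$.

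We use an elementary fact about vector-valued functions. If $-V''+s^2V=e$ and $e=O(e^{-t/2})$, then
\begin{equation}\label{ode}
V=f\,\frac{\sinh st}s+he^{-st}-\int_t^\infty\frac{\sinh s(\tau-t)}s\,e(\tau)\,d\tau
\end{equation}
for unique $f$ and $h$. The integral is $O(e^{-t/2})$, and so are its derivatives if those of $e$ are.

Let $\cX^m$ denote either $\Psi^m$ or the Sobolev space $H^{-m}(M)$. In both cases $\Psi^{m'}\cX^m\subset\cX^{m+m'}$ continuously. Let $\cA^m_a$ be the space of smooth families $A(x)$, $0<x<\infty$, such that
\[
x^l(x\partial_x)^iA(x)\ \text{ is bounded in }\cX^{m-l}\qquad\text{for each }i\in\mathbb N_0\text{ and each real }l\geq a.
\]
Multiply $Z$ in \eqref{conj} by a cutoff equal to $1$ on $\mathcal C$, so that it is defined for all $x>0$. Then
\begin{equation}\label{Zmap}
Z:\cA^m_{1/4}\longrightarrow\cA^{m-1}_{-3/4}.
\end{equation}
Let $H_s:=-\partial_t^2+s^2+x^2\Lambda^2$. With the modified Bessel functions $I_s$ and $K_s$, define
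\[
V^0(x):=\frac{2^{-s}}{\Gamma(1+s)}\Lambda^sK_s(x\Lambda),\qquad (G_sE)(x):=\int_0^\infty I_s(x_<\Lambda)K_s(x_>\Lambda)E(x')\,\frac{dx'}{x'},
\]
where $x_<:=\min\{x,x'\}$ and $x_>:=\max\{x,x'\}$. The standard bounds
\begin{equation}\label{bessel}
|(y\partial_y)^i(e^{-y}I_s(y))|\le C_i,\qquad |(y\partial_y)^i(e^yK_s(y))|\le C_iy^{-\frac14}\qquad(y>0)
\end{equation}
show that $V^0\in\cA^{1/8}_{1/4}$. Moreover $H_sV^0=0$. By \eqref{ode} and the expansion of $K_s$ at zero, $J^{-1}V^0f$ has $s$-data $\big(f,\frac{1-\kappa_s^{-1}\Lambda^{2s}}{2s}f\big)$.

\begin{lemma}\label{lem:G}
The operator $G_s$ maps $\cA^m_{-3/4}$ continuously into $\cA^m_{1/4}$, and $H_sG_sE=E$. As $x\to0$, we have $G_sE=x^s\,TE+O(x^{1/2})$ in $\cX^{m+2}$, with all $t$-derivatives, where
\[
TE:=\int_0^\infty V^0(x)E(x)\,\frac{dx}x\in\cX^{m+1/4}.
\]
\end{lemma}

\begin{proof}
Let $\gamma(\lambda):=I_s(x_<\lambda)K_s(x_>\lambda)$. By \eqref{bessel},
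\[
|(\lambda\partial_\lambda)^i\gamma|\le C_i(x_>\lambda)^{-\frac14}e^{-|x-x'|\lambda/2}.
\]
Fix $l\geq\frac14$. For $x'\geq x/2$, the families $x'^{1/4}\gamma(\Lambda)$ and $x'^{l-1/4}E(x')$ are bounded in $\Psi^{-1/4}$ and $\cX^{m-l+1/4}$. So the integrand is $O(x'^{-l})$ in $\cX^{m-l}$. For $x'\le x/2$, the families $x^{l+3/4}\gamma(\Lambda)$ and $x'^{-3/4}E(x')$ are bounded in $\Psi^{-l-3/4}$ and $\cX^{m+3/4}$. So the integrand is $O(x^{-l}(x'/x)^{3/4})$ in $\cX^{m-l}$. Integrating gives $G_sE=O(x^{-l})$ in $\cX^{m-l}$.

On each eigenspace of $\Lambda$, the function $\gamma$ is the Green kernel of $H_s$. Hence $H_sG_sE=E$. This equation, with interpolation on unit $t$-intervals, gives the bounds for the $t$-derivatives.

The integrand of $TE$ is $O(x^{1/8})$ in $\cX^{m+1/4}$ for $x\le1$, and $O(x^{-1/4})$ in the same space for $x\geq1$. Finally, $E-x^2\Lambda^2G_sE=O(x^{1/2})$ in $\cX^{m+2}$, so \eqref{ode} applies. On each eigenspace, $x^{-s}G_sE\to TE$, which identifies the coefficients.
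\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Uniqueness follows from Lemma~\ref{lem:mp}(b), since the difference of two solutions is $O(\rho^{N/2})$. For existence, fix an integer $k\geq N$, let $j:=2k+2$, and set
\[
V:=\sum_{i=0}^{j-1}(-G_sZ)^iV^0.
\]
By \eqref{Zmap} and Lemma~\ref{lem:G} with $\cX^m=\Psi^m$,
\[
(H_s+Z)V=Z(-G_sZ)^{j-1}V^0\in\cA^{1/8-j}_{-3/4}.
\]
Each term with $i\geq1$ contributes data $(0,T_if)$, with $T_i$ bounded in $\Psi^{-5/8}$.

From now on $\cX^m=H^{-m}(M)$, and all estimates are linear in $\|f\|_{H^{-k}}$. Let $e:=L_s(\chi J^{-1}Vf)$. Since $V(x)$ is smoothing for $x>0$, we have $Je\in\cA^{-k-1}_{-3/4}$. By Sobolev embedding, $e$ and all its derivatives with respect to $\partial_t$ and $x\nabla_g$ are $O(\rho^{(N+1)/2})$. Let $W:=R_se$. By Lemma~\ref{lem:mp}(b) and Schauder estimates on unit balls of $X$, the function $W$ and the same derivatives of $W$ are $O(\rho^{N/2})$. Interpolating between integer values of $l$, we get $\widehat W:=\chi JW\in\cA^0_{1/4}$. It solves
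\[
H_s\widehat W=\hat e-Z\widehat W,\qquad \hat e:=\chi Je+[-\partial_t^2,\chi]JW\in\cA^{-k-1}_{-3/4}.
\]
On each eigenspace of $\Lambda$, the only solution of the homogeneous equation that is bounded on $(0,\infty)$ is zero. Hence $\widehat W=G_s(\hat e-Z\widehat W)$. Iterating \eqref{Zmap} and Lemma~\ref{lem:G} gives $\widehat W\in\cA^{-k-1}_{1/4}$. It also shows that $W$ has $s$-data $(0,h)$ with $\|h\|_{H^k}\le C\|f\|_{H^{-k}}$.

Thus $\cU_sf:=\chi J^{-1}Vf-W$ is the desired solution, and $B_sf=\sum_{i=1}^{j-1}T_if-h$. By uniqueness, $\cU_s$ and $B_s$ do not depend on $k$. For every $k$, therefore, $B_s$ is the sum of a bounded family in $\Psi^{-1/2}$ and a bounded family of operators $H^{-k}\to H^k$. Each seminorm of $\Psi^{-1/2}$ is controlled by the $H^{-k}\to H^k$ norm for large $k$, so $\{B_s\}$ is bounded in $\Psi^{-1/2}$. Since $k$ is arbitrary, \eqref{data} holds with all derivatives for smooth $f$. The argument given for $W$ applies equally to $R_s\theta$.
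\end{proof}

\end{document}
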